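\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newcommand{\vp}{\varphi}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{\bf Minimal Supergravity Models\\ with Arbitrary Inflaton Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that one massive vector multiplet, coupled to standard two-derivative $N=1$ supergravity, can reproduce exactly any smooth inflaton potential that is bounded below on a half-line. In particular, it reproduces any smooth potential on a closed finite field range. The models have one real scalar, no ghosts and no constrained superfields. They extend those of Ferrara, Kallosh, Linde and Porrati by a constant superpotential, and the potential no longer has to vanish at its minimum or be monotonic on either side of it. Supersymmetry is broken, the vacuum energy and the gravitino mass are independent, and the vector mass can take any positive value up to $\sqrt2\,m_{3/2}$. Every non-negative even potential that is positive at the origin, such as that of natural or hilltop inflation, is realized on the whole real line. We determine exactly which confining potentials have such a global realization, and we bound the gravitino mass needed to realize a given potential.
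\end{abstract}

\tableofcontents

\section{Introduction}

Measurements of the microwave background remain consistent with inflation driven by one real scalar \cite{Planck}. In $N=1$ supergravity the multiplet with exactly one real scalar is the massive vector multiplet \cite{VP}. Its use for the Starobinsky model was pointed out in \cite{FKR}. Ferrara, Kallosh, Linde and Porrati (FKLP) \cite{FKLP} showed that it describes every potential of the form
\be\label{fklp}
V=\tfrac12 D(\vp)^2,\qquad \frac{dD}{d\vp}\neq0 ,
\ee
where $\vp$ is the canonical inflaton. These models need no moduli stabilization and are still used to fit the data \cite{AK25}. However, the only critical point allowed by \eqref{fklp} is a supersymmetric Minkowski vacuum. While the vector is massive there can be no hilltop, no false vacuum, no stationary inflection point and no de Sitter minimum.

The aim of this paper is to remove these restrictions without adding fields and without leaving standard supergravity.

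Several routes to more general potentials are known. Models with chiral multiplets \cite{KLR,KT} contain additional scalars that must be stabilized, and so does the FKLP model with a Polonyi sector \cite{AK16}. A nilpotent superfield allows any potential \cite{Streamlined}, and orthogonal nilpotent superfields leave only one real scalar \cite{Orth}, but supersymmetry is then realized non-linearly. The new Fayet--Iliopoulos terms \cite{CFTV,AKK} and liberated supergravity \cite{Lib} also provide a free function. They use operators with auxiliary fields in the denominator, which lie outside the standard action. In the single-multiplet model of this type in \cite{Abe}, the supersymmetry breaking scale is tied to the cosmological constant, and a combination of $F$- and $D$-terms was suggested there as a possible remedy.

Closest to our work are the standard models in which one vector gauges an isometry of one chiral multiplet with a non-zero superpotential \cite{VZ,CVZ}. This is the framework we use. For particular K\"ahler potentials it is known to give de Sitter vacua \cite{VZ}, an identically vanishing potential \cite{DZ}, small-field inflation with a tunable vacuum energy \cite{ACIK}, and approximate $\alpha$-attractors \cite{ACI}. Those papers choose a K\"ahler potential with a few parameters and compute the scalar potential. To our knowledge the inverse problem, which asks what potentials can occur, has not been solved.

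We will show that on a half-line every smooth potential bounded below occurs. A local solution of the inverse problem follows from an ordinary differential equation. The difficulty is that this solution can reach a singularity of the K\"ahler metric after a finite field distance. We find exactly the set of initial data for which this does not happen for any potential with a given lower bound. At the vacuum this set is $M_V\le\sqrt2\,m_{3/2}$, where $M_V$ is the vector mass. On the whole real line there is a true obstruction, and we identify all confining potentials that escape it.

In Section 2 we define the models and reduce them to two relations between the potential, the gravitino mass and the $D$-term.

In Section 3 we solve the inverse problem, first on a half-line and then on the whole line.

In Section 4 we apply the results to natural, hilltop, polynomial and Starobinsky potentials. We give a convergent expansion for a heavy gravitino and find how light the gravitino can be.

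Appendix A extends the half-line models to complete K\"ahler manifolds. Appendix B treats fixed points of the gauge symmetry. All statements concern the classical theory, and $M_P=1$.

\section{Superconformal Model with a Constant Superpotential}

By a \emph{minimal model} we mean standard two-derivative supergravity \cite{CFGV} with one chiral multiplet and one Abelian vector multiplet, which gauges a non-trivial isometry of the connected scalar manifold. The classical action is required to be gauge invariant. A model is \emph{complete} if its K\"ahler metric is smooth, positive and geodesically complete.

\subsection{Massive vector multiplet}

Away from fixed points of the isometry we can choose a holomorphic coordinate $\Lambda$ with $\delta\Lambda=ig\lambda$, $g>0$, and a K\"ahler potential $K$ that depends only on $C=\Lambda+\bar\Lambda$. The gauge kinetic function is holomorphic and invariant, hence constant, and we set it to 1. Invariance of $e^K|W|^2$ gives $W=W_0e^{c\Lambda}$ with $c$ real, and a K\"ahler transformation removes $c$. With a chiral compensator $S_0$ and a vector superfield ${\cal V}$ the action is
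\be\label{action}
{\cal L}=-3\big[S_0\bar S_0\,e^{-K(\Lambda+\bar\Lambda+2g{\cal V})/3}\big]_D+\big[S_0^3W_0\big]_F+{\cal L}_{\rm Maxwell}({\cal V}).
\ee
In the unitary gauge it describes a single massive vector multiplet. For $W_0=0$ it is the FKLP model, with the potential \eqref{fklp} and $D=gK_C$.\footnote{The function $J$ of \cite{FKLP} is $-K/2$, and the coupling used there is $2g$.}

For $W_0\ne0$ let $G(C)=K+\log|W_0|^2$. The general formulas of \cite{CFGV} give the bosonic action
\begin{align}
e^{-1}{\cal L}&=\tfrac12R-\tfrac14F_{\mu\nu}(B)^2-g^2G_{CC}B_\mu B^\mu-\tfrac14G_{CC}(\partial C)^2-V,\label{bos}\\
V&=e^G\Big(\frac{G_C^2}{G_{CC}}-3\Big)+\frac{g^2}{2}G_C^2 .\label{pot}
\end{align}
The only scalar is $C$, and ghosts are absent if $G_{CC}>0$.

\subsection{The gravitino mass and the $D$-term as variables}\label{sec:var}

Define the canonical field, the gravitino mass parameter and the $D$-term by
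\be
\frac{d\vp}{dC}=\sqrt{G_{CC}/2},\qquad m=e^{G/2},\qquad D=gG_C .
\ee
From now on a prime means $d/d\vp$. We have
\be
m'=\frac{m\,G_C}{\sqrt{2G_{CC}}},\qquad D'=g\sqrt{2G_{CC}}=M_V ,
\ee
and therefore
\be\label{master}
\boxed{\;V=2m'^2-3m^2+\tfrac12D^2,\qquad m'D'=mD.\;}
\ee
The term $2m'^2$ is the square of the $F$-term. The second equation is the usual proportionality between $F$- and $D$-terms.

These relations are also sufficient. Suppose that smooth functions $m>0$ and $D$, with $D'>0$, obey \eqref{master} on an interval. Set
\be\label{inverse}
C(\vp)=2g\int\frac{d\vp}{D'(\vp)},\qquad G\big(C(\vp)\big)=2\log m(\vp).
\ee
The first formula is the change of variables of \cite{FKLP}, and it is invertible. Differentiating the second gives
\be
G_C=\frac{m'D'}{g\,m}=\frac Dg,\qquad G_{CC}=\frac{D'^2}{2g^2}=2\Big(\frac{d\vp}{dC}\Big)^2>0 .
\ee
Thus \eqref{inverse} defines a ghost-free model with canonical field $\vp$ and potential $V$. With $\theta={\rm Im}\,\Lambda$, its K\"ahler metric and curvature are
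\be\label{metric}
ds^2=d\vp^2+\frac{D'^2}{g^2}\,d\theta^2,\qquad {\cal R}=-\frac{D'''}{D'} ,
\ee
as in the case $W_0=0$ \cite{FFS}.

Equations \eqref{master} are unchanged under $\vp\to-\vp$ and under $D\to-D$. If $m'=0$ at some point, then $D=0$ and $V=-3m^2<0$ there. Hence, on an interval where $V\ge0$ and the vector is massive, $m'$ and $D$ have no zeros. Supersymmetry is then broken throughout, and we can choose the signs so that
\be\label{signs}
m,\ m',\ D,\ D'>0 .
\ee
We will often use $u=m'/m$, in terms of which $D'/D=1/u$.

\subsection{Models with a point of unbroken gauge symmetry}\label{sec:plane}

The same variables describe a manifold on which the gauge symmetry has a fixed point. Suppose that $m$ is odd and $D$ is even, that both are smooth on $\mathbb R$ and obey \eqref{master}, and that \eqref{signs} holds for $\vp>0$. Suppose also that $m'(0)>0$ and $D(0)>0$, and choose $g=D(0)$.

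The second equation in \eqref{master} gives $D''(0)=g$. So $g/D'$ equals $1/\vp$ plus a smooth odd function, and $r=e^{C/2}$ extends to a smooth odd function of $\vp$ with $r'(0)>0$. Put
\be\label{plane}
z=re^{i\theta},\qquad K=2\log\frac mr,\qquad W=z .
\ee
Then $K$ is a smooth even function of $r$, and hence a smooth function of $|z|^2$. The metric $2K_{z\bar z}=(d\vp/dr)^2$ is positive, including at $z=0$. The distance $\vp$ from the origin runs to infinity, so the model is complete.

The field $z$ has charge $g$ under a gauged R-symmetry, as in \cite{ACIK,ACI}. Its phase is eaten for $z\neq0$. The inflaton runs along a line through the origin, with $\vp$ and $-\vp$ gauge equivalent.

\section{From the Inflaton Potential to Supergravity}

We now regard $V(\vp)$ as given. With $m'>0$, equations \eqref{master} become the flow
\be\label{flow}
m'=\sqrt{\tfrac12\Big(V+3m^2-\tfrac12D^2\Big)},\qquad D'=\frac{mD}{m'} .
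\ee
For $D=0$ the first equation is the familiar equation for a fake superpotential \cite{Fake}. Here $D$ is non-zero and grows. If it grows too fast, the square root reaches zero and the vector mass $D'$ diverges. We have to show that this can be avoided.

\subsection{Arbitrary potentials on a half-line}\label{sec:half}

Let $V$ be smooth on $[a,\infty)$ and satisfy $V\ge V_0$, where the constant $V_0$ may have either sign. Define
\be
P=m^2-\tfrac12D^2+\tfrac13V_0 .
\ee
The first equation in \eqref{flow} can be written as
\be\label{id}
2m'^2-D^2=3P+(V-V_0).
\ee
The second gives $P'=2mm'-mD^2/m'=(m/m')(2m'^2-D^2)$, so that
\be\label{Pflow}
P'=\frac{m}{m'}\,\big[\,3P+(V-V_0)\,\big].
\ee

Choose initial values $m(a)>0$ and $D(a)>0$ with $P(a)\ge0$, that is,
\be\label{cond}
D(a)^2\le2m(a)^2+\tfrac23V_0 .
\ee
By \eqref{id} the argument of the square root in \eqref{flow} is positive at $a$. There is therefore a unique smooth solution on a maximal interval $[a,b)$, and on it $m$ and $D$ increase.

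Equation \eqref{Pflow} is linear in $P$ with a non-negative source, so $P\ge0$ on $[a,b)$. Then \eqref{id} and \eqref{flow} give
\be\label{apriori}
\frac{D(a)}{\sqrt2}\le\frac{D}{\sqrt2}\le m'\le\sqrt{\tfrac32}\,m+\sqrt{\tfrac12|V|} .
\ee
Suppose $b$ were finite. The last inequality bounds $m$ and $m'$ on $[a,b)$ by Gronwall's lemma. The other two then bound $D$ and keep $m'$ away from zero. The solution would stay in a compact subset of the domain where \eqref{flow} is smooth, and could be continued past $b$. Hence $b=\infty$.

Formula \eqref{inverse} now gives the model, and Appendix A extends it to a complete one. We have proved the main statement of the paper.

\begin{result}\label{r1}
Let $V$ be smooth and bounded below on $[a,\infty)$. There is a complete minimal model whose potential, as a function of the canonical inflaton, equals $V$ on $[a,\infty)$. The vector is massive and supersymmetry is broken everywhere. Any positive initial data obeying \eqref{cond} give such a model.
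\end{result}

A smooth potential on a closed finite interval extends to a bounded one on a half-line, so it is covered with no condition at all. If $V$ is real analytic, so is $G$ on the corresponding range of $C$. Appendix A also shows that the completion need not create a lower vacuum.

\subsection{Vacuum energy, gravitino mass and vector mass}

Suppose that the half-line starts at the vacuum $\vp_0$, so that $V(\vp_0)=V_0$. We may take as initial data the masses $m_{3/2}=m(\vp_0)$ and $M_V=D'(\vp_0)$. Solving \eqref{master} at $\vp_0$ gives
\be\label{vac}
m'^2=\frac{2m_{3/2}^2\,(3m_{3/2}^2+V_0)}{4m_{3/2}^2+M_V^2},\qquad
D^2=\frac{2M_V^2\,(3m_{3/2}^2+V_0)}{4m_{3/2}^2+M_V^2}.
\ee
Both are positive when $3m_{3/2}^2+V_0>0$, as is the case in any vacuum with broken supersymmetry. By \eqref{id}, the condition $P(\vp_0)\ge0$ means $D^2\le2m'^2$. By \eqref{vac} this is $M_V^2\le2m_{3/2}^2$, for any $V_0$.

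This condition cannot be weakened. Take $V\equiv V_0$ and $P(\vp_0)<0$, and suppose that the solution exists on the whole half-line. By \eqref{Pflow}, $P$ stays negative. Since $(\log mD)'=u+1/u\ge2$ and $\frac12D^2<V_0+3m^2$, we have $m\to\infty$. Moreover
\be
u^2=1+\frac{V_0}{3m^2}-\frac{|P|}{2m^2},\qquad \Big(\log\frac{|P|}{m^2}\Big)'=\frac3u-2u .
\ee
The first equation gives $u\le11/10$ at large $\vp$. The right side of the second then exceeds $1/2$, so $|P|/m^2\to\infty$. This makes $u^2$ negative, a contradiction.

\begin{result}\label{r2}
Let $V$ be smooth on $[\vp_0,\infty)$ and take its least value $V_0$ at $\vp_0$. Choose any $m_{3/2}>0$ with $3m_{3/2}^2+V_0>0$, and any $M_V$ with
\be
0<M_V\le\sqrt2\,m_{3/2}.
\ee
On this half-line there is exactly one minimal model with $m'>0$ that has potential $V$ and these masses at $\vp_0$. For $M_V>\sqrt2\,m_{3/2}$ the statement fails even for constant $V$.
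\end{result}

If $V$ is also given to the left of $\vp_0$, the solution continues for some distance in that direction by local existence. Section \ref{sec:light} relates this distance to $m_{3/2}$.

As a check, the boundary case $P\equiv0$ contains the solutions
\begin{align}
m&=\mu e^{\vp}, & D&=\sqrt2\,\mu e^{\vp}, & V&=0,\label{dz}\\
m&=\mu\sinh\vp, & D&=\sqrt2\,\mu\cosh\vp, & V&=3\mu^2 .
\end{align}
The first is the no-scale model of Dall'Agata and Zwirner \cite{DZ}, whose spectrum indeed has $M_V^2=2m_{3/2}^2$. The second is the flat de Sitter model with $K=-2\log(1-|z|^2)$ that is the starting point of \cite{ACI}.

\subsection{Even potentials on the whole line}

Let $V\ge0$ be smooth and even, with $V(0)>0$. Choose $v>0$ and $0<\delta\le1$ such that $V\ge v$ on $[0,\delta]$. We start the flow \eqref{flow} from
\be\label{gbound}
m(0)=0,\qquad D(0)=g,\qquad 0<g\le\delta\,e^{-\delta}\sqrt{v/2} .
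\ee
The flow is regular at this point.

On $[0,\delta]$, as long as $D^2\le v$, we have $2m'^2\ge\frac12v+3m^2$. This gives $m'\ge\frac12\sqrt v$ and $D'/D=m/m'\le1$. Therefore $D\le ge^\delta\le\delta\sqrt{v/2}<\sqrt v$, so the assumption $D^2\le v$ is never saturated. The upper bound on $m'$ in \eqref{apriori} still holds, so the solution reaches $\vp=\delta$. There
\be
D(\delta)^2\le\tfrac12\delta^2v\le2m(\delta)^2 .
\ee
This is \eqref{cond} with $a=\delta$ and $V_0=0$, so the solution exists for all $\vp\ge0$.

Since $V$ is even, the pair $(-m(-\vp),D(-\vp))$ solves the same initial value problem. By uniqueness the solution extends smoothly to $\mathbb R$ with $m$ odd and $D$ even. Section \ref{sec:plane} then applies.

\begin{result}\label{r3}
Every smooth even potential $V\ge0$ with $V(0)>0$ is realized for all $\vp\in\mathbb R$ by a complete minimal model with $W=z$. There is one such model for each gauge coupling in the range \eqref{gbound}.
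\end{result}

\subsection{Classification of confining potentials}

Can the half-line in Result \ref{r1} always be replaced by the whole line? We say that $V$ is \emph{globally realized} if it is the potential of a complete minimal model along a unit-speed geodesic, $\vp\in\mathbb R$, orthogonal to the gauge orbits. We call a smooth $V\ge0$ \emph{confining} if, outside some bounded interval, it is positive and non-decreasing in $|\vp|$ on each side. This includes polynomial growth and plateaus approached from below.

Suppose that a confining $V$ is globally realized with $W\not\equiv0$, and that the geodesic meets no fixed point. We may then assume \eqref{signs} on all of $\mathbb R$. As $\vp\to-\infty$, the functions $m$ and $D$ decrease to limits $m_-\ge0$ and $D_-\ge0$. Since $(\log mD)'\ge2$, we have $m_-D_-=0$.

The function $m'$ is integrable at $-\infty$, so it tends to zero along some sequence. Because $V$ is monotonic there, \eqref{master} gives
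\be
V(-\infty)=\tfrac12D_-^2-3m_-^2 .
\ee
This limit is positive, so $D_->0$ and $m_-=0$. Far to the left we then have $V\le V(-\infty)\le\frac12D^2$. By \eqref{master} this implies $u^2\le3/2$, hence $D'/D\ge\sqrt{2/3}$, hence $D_-=0$. This is a contradiction.

So either $W\equiv0$, or the geodesic meets a fixed point $\vp_*$. If there is no fixed point, then $W\equiv0$ and $V$ has the form \eqref{fklp}. If there is one, Appendix B shows that $V$ and $D$ are even about $\vp_*$, that $D''(\vp_*)\ne0$, and that $V(\vp_*)=0$ is possible only for $W\equiv0$.

When $V(\vp_*)>0$ we are in the situation of Result \ref{r3}. When $V(\vp_*)=0$ we have $V=\frac12D^2$, and $D'$ has no other zero. Indeed, a second fixed point would make $V$ periodic, and a periodic confining potential is a positive constant. Conversely, such a function $D$, with $D''(\vp_*)>0$, defines a complete model. We take $g=D''(\vp_*)$, construct $z$ as in Section \ref{sec:plane}, and set $W=0$ and $K=2\int(D/D')\,d\vp$. This $K$ is smooth and even about $\vp_*$ and obeys $gK_C=D$.

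\begin{result}\label{r4}
A confining potential is globally realized if and only if one of the following holds.
\begin{itemize}
\item[(a)] $V=\frac12D^2$ with $D$ smooth and $D'>0$ everywhere.
\item[(b)] $V=\frac12D^2$ with $D$ smooth and even about a point $\vp_*$, where $D(\vp_*)=0$, $D''(\vp_*)>0$, and $D'>0$ for $\vp>\vp_*$.
\item[(c)] $V$ is even about a point at which it is positive.
\end{itemize}
It is globally realized with a non-zero superpotential if and only if (c) holds.
\end{result}

Cases (a) and (b) are the pure $D$-term models of \cite{FKLP,FFS}. A confining potential that is strictly positive and has no reflection symmetry falls in none of the three cases. The half-line in Result \ref{r1} therefore cannot be enlarged to the whole line.

\section{Applications to Inflation}

In a homogeneous and isotropic universe the vector vanishes. The bosonic action \eqref{bos} is then exactly that of Einstein gravity with one canonical scalar and potential $V$, and no scalar has been frozen or integrated out.

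\subsection{Natural, hilltop and polynomial potentials}

The potentials
\be
V=V_0+A\Big(1+\cos\frac{\vp}{f}\Big),\qquad V=V_0+A\Big(1-\frac{\vp^2}{f^2}\Big)^2,\qquad A,f>0,\quad V_0\ge0,
\ee
are of the types that \cite{FKLP} found problematic at and beyond their maxima. By Result \ref{r3} both are realized exactly for all $\vp$. For natural inflation with $f\ge2/\pi$ we can take $\delta=1$ and $v=A$, so every coupling $g\le e^{-1}\sqrt{A/2}$ works.

The polynomial example of \cite{FKLP}, with a constant added, is
\be
V=V_0+\tfrac12M^2\vp^2(1-c_1\vp+c_2\vp^2)^2,\qquad c_2>0 .
\ee
It has the form \eqref{fklp} on the whole line only for $V_0=0$ and $c_1^2<3c_2$. Result \ref{r1} covers all $V_0$ and $c_1$ on any half-line. This includes the stationary inflection point at $c_1^2=3c_2$ and the second minimum that appears beyond it.

\subsection{Heavy gravitino and explicit K\"ahler potentials}

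The gravitino and the vector can both be made heavy during inflation. Let $0\le V\le\mu^2$ on $[0,b]$, and start the flow from
\be\label{heavy}
m(0)=\mu,\qquad D(0)=\sqrt2\,\mu .
\ee
Then $V\le\frac12D^2$, so $u^2\le3/2$. It follows that $m\ge\mu$ and $M_V=D/u>\mu$ on the whole interval. Both masses exceed the Hubble scale $\sqrt{V/3}$, by a factor that grows with $\mu$.

For large $\mu$ the solution can be computed explicitly, for any smooth $V$ on $[0,b]$. Put $\epsilon=\mu^{-2}$, $m^2=\mu^2e^{2\vp}n$ and $Q=m^2-\frac12D^2$. The flow with the data \eqref{heavy} is equivalent to
\be
n'=2n(u-1),\qquad Q'=\frac{V+3Q}{u},\qquad u=\Big(1+\epsilon\,e^{-2\vp}\,\frac{V+Q}{2n}\Big)^{1/2},
\ee
with $n(0)=1$ and $Q(0)=0$. At $\epsilon=0$ it has the solution $n=1$, $Q=\int_0^\vp e^{3(\vp-s)}V(s)\,ds$ on all of $[0,b]$.

The right sides are analytic in $(n,Q,\epsilon)$ near this solution. By analytic dependence on parameters, $n$ and $Q$ are power series in $\epsilon$ that converge uniformly on $[0,b]$ for small $\epsilon$. Each coefficient is obtained by a quadrature. Since $u-1$ and its $\vp$-derivatives are $O(\epsilon)$, and $D'=D/u$, we find
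\be
\frac{M_V}{m}=\sqrt2+O(\epsilon),\qquad {\cal R}=-1+O(\epsilon).
\ee
On a finite range, every potential is thus a small deformation of the no-scale model \eqref{dz}, with a K\"ahler curvature of order one.

To write $G(C)$, choose $g=\mu/\sqrt2$ and $C(0)=-1$, and let $t=-\log(-C)$. Then $t=\vp+O(\epsilon)$ and $G=\log(\mu^2/C^2)+\epsilon h(t)+O(\epsilon^2)$. The data \eqref{heavy} give $h=\partial_th=0$ at $t=0$. In \eqref{pot} the terms of order $\mu^2$ cancel, and the next order gives $V(t)=-e^{2t}(\partial_t-1)^2h$. Hence, for $0\le t<b$,
\be\label{explicit}
G=\log\frac{\mu^2}{C^2}-\frac1{\mu^2}\int_0^t(t-s)\,e^{t-3s}\,V(s)\,ds+O(\mu^{-4}).
\ee

As an example take $V=V_0+A(1-\kappa e^{-\beta\vp})^2$ with $\beta>0$ and $\kappa>1$, so that the vacuum lies at positive $\vp$. For $\beta=\sqrt{2/3}$ this is the Starobinsky potential with a cosmological constant. With $x=-C$,
\be
h=-x^2\Big[\frac{V_0+A}{9}-\frac{2A\kappa\,x^{\beta}}{(3+\beta)^2}+\frac{A\kappa^2x^{2\beta}}{(3+2\beta)^2}\Big]+\frac{k_1+k_2\log x}{x},
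\ee
where $k_1$ and $k_2$ are fixed by $h=\partial_xh=0$ at $x=1$. Adding $W_0$ to the Starobinsky model at fixed $K$ is known to destroy the plateau \cite{Abe}. Here $K$ is determined together with $W_0$, and the full solution reproduces the plateau exactly.

\subsection{How light can the gravitino be?}\label{sec:light}

Result \ref{r2} allows any gravitino mass when $V\ge0$ is prescribed on one side of the vacuum. After inflation the field oscillates, so the other side matters too. Let $V\ge0$ be prescribed on $[a,b]$, with the vacuum at an interior point $\vp_0$ and $V(\vp_0)=V_0$. Consider any model with $W_0\neq0$ whose vector is massive on $[a,b]$.

Suppose $m'>0$. For $\vp\le\vp_0$ we have $\frac12D^2\le\frac12D(\vp_0)^2\le V_0+3m_{3/2}^2$, and so $2m'^2\ge V-V_0-3m_{3/2}^2$. Integrating and using $m(a)>0$ gives
\be\label{lower}
m_{3/2}\ge\int_a^{\vp_0}\sqrt{\tfrac12\big(V-V_0-3m_{3/2}^2\big)_+}\;d\vp ,
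\ee
where $y_+=\max(y,0)$. If $m'<0$, the same bound holds with the integral over $[\vp_0,b]$.

Conversely, start the flow at $a$ with $m(a)=D(a)=\mu$, which obeys \eqref{cond}. By \eqref{apriori},
\be\label{upper}
\mu\le m(\vp_0)\le\mu\,e^{\sqrt{3/2}\,(\vp_0-a)}+I,\qquad
I=\int_a^{\vp_0}e^{\sqrt{3/2}\,(\vp_0-\vp)}\sqrt{\tfrac12V}\;d\vp .
\ee
Since $m(\vp_0)$ is continuous in $\mu\in(0,\infty)$, every value $m_{3/2}>I$ occurs.

For $V=\frac12M^2\vp^2$ on $[-L,L]$, the bound \eqref{lower} implies $m_{3/2}\ge\frac14M(L-\sqrt6\,m_{3/2}/M)_+^2$. Treating the cases $m_{3/2}\le ML^2/4$ and $m_{3/2}>ML^2/4$ separately, and using \eqref{upper}, we obtain
\be\label{quad}
\frac{ML^2}{4}\Big(1-\frac{\sqrt6}{4}L\Big)_+^2\ \le\ \inf m_{3/2}\ \le\ \frac{ML^2}{4}\,e^{\sqrt{3/2}\,L}.
\ee
The two bounds agree as $L\to0$, so the coefficient $1/4$ is sharp. A quadratic well of Planckian width requires $m_{3/2}$ to be at least of the order of the inflaton mass. In the models of Result \ref{r3} we have $m_{3/2}\le I$ with $a=0$, so the gravitino is light when the vacuum lies close to the fixed point.

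A light gravitino also requires a large curvature. From \eqref{master},
\be
V'=m'\Big(4m''-6m+\frac{M_V^2}{m}\Big),\qquad \frac{M_V'}{M_V}=u+\frac1u-\frac{m''}{m'} .
\ee
At a Minkowski vacuum with $M_V\le\sqrt2\,m_{3/2}$, both $u^2$ and $m''/m$ lie between $1$ and $3/2$. Differentiating once more gives $V''=4m'm'''+O(m^2)$ and ${\cal R}=m'''/m'+O(1)$, with constants independent of the model. Thus
\be\label{curv}
V''(\vp_0)=m_{3/2}^2\,\big[\,4u^2\,{\cal R}+O(1)\,\big].
\ee
This is the form taken here by the known relation between the sgoldstino mass and the K\"ahler curvature \cite{GRS}.

\section{Discussion}

The restrictions on the potential found in \cite{FKLP} come from setting the superpotential to zero. With a constant superpotential, the same multiplet and the same standard action describe every smooth potential that is bounded below on a half-line. The model is obtained by solving \eqref{flow} with the data \eqref{cond} and substituting in \eqref{inverse}. The multiplet that drives inflation also breaks supersymmetry, at a scale independent of the vacuum energy. Extra scalars, constrained superfields and new Fayet--Iliopoulos terms are therefore not needed to obtain this freedom.

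Some constraints survive. Result \ref{r4} restricts the potentials that can be prescribed on the whole line, and \eqref{lower} ties the gravitino mass to the shape of the potential around the vacuum. We have not classified the globally realized potentials that are neither even nor confining, or that take negative values.

The construction is classical. The function $G$ is chosen to produce $V$, so we have not explained why the potential is flat or the vacuum energy small, and we have not studied radiative corrections. By \eqref{curv}, a gravitino much lighter than the inflaton requires a large curvature, which lowers the cutoff of the effective theory. In the models of Results \ref{r1} and \ref{r2}, $K$ and $W$ are separately invariant and the fermions are neutral, as in \cite{DZ}. The models of Result \ref{r3} gauge an R-symmetry, whose anomalies would have to be cancelled in a quantum theory \cite{CVZ,ACIK}.

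\appendix

\section{Completing the Field Space}

Let $(m,D)$ be a smooth solution of \eqref{master} on $[a,\infty)$ that obeys \eqref{signs}. Any smooth positive extension of $u=m'/m$ to $\mathbb R$ defines
\be
m=m(a)\exp\int_a^\vp u\,ds,\qquad D=D(a)\exp\int_a^\vp\frac{ds}{u} .
\ee
These functions extend the given ones and obey \eqref{signs} and $m'D'=mD$ everywhere. By Section \ref{sec:var} they define a model, with potential
\be
V=\tfrac12D^2+m^2(2u^2-3).
\ee
The metric \eqref{metric} on $(\vp,\theta)\in\mathbb R^2$ is complete. Indeed, along a curve of finite length $\vp$ is bounded, so $D'$ is bounded away from zero and $\theta$ is bounded as well.

We can also control the potential in the added region. Given $0<\eta<u(a)$, choose the extension so that
\be
u\ge u(a)-\eta\quad\text{on }(-\infty,a],\qquad \int_{-\infty}^a\frac{d\vp}{u}\le\eta .
\ee
To do so, continue $u$ smoothly over a short distance and then let it grow rapidly towards $-\infty$. For $\vp\le a$ we have $m\le m(a)$ and $D\ge e^{-\eta}D(a)$, so
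\be
V\ge\tfrac12e^{-2\eta}D(a)^2+m(a)^2\min\big\{0,\ 2(u(a)-\eta)^2-3\big\}.
\ee
As $\eta\to0$ the right side tends to $\min\{\frac12D(a)^2,V(a)\}$.

Suppose that the least value $V_0$ of the prescribed potential is attained inside the half-line, and that $V(a)>V_0$. Choose $D(a)^2>2V_0$, which is compatible with \eqref{cond} for large enough $m(a)$. For small $\eta$ the added region then has $V>V_0$, and the prescribed vacuum is a global minimum of the complete model.

\section{Fixed Points of the Gauge Symmetry}

Consider a complete minimal model and a unit-speed geodesic orthogonal to the Killing vector. Along the geodesic the Killing vector is a multiple of the unit normal. By the definition of the moment map, this multiple is $D'$ up to an overall sign. So the zeros of $D'$ are exactly the fixed points on the geodesic.

Let $\vp=0$ be such a point. A Killing vector that vanishes at a point together with its first derivative vanishes identically. Hence $D''(0)\ne0$, and the gauge group acts on the tangent plane by non-trivial rotations. The rotation by $\pi$ reverses the geodesic. The gauge-invariant functions $V$, $D$ and $e^K|W|^2$ are therefore even in $\vp$.

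Now let $W\not\equiv0$. The zeros of $W$ are isolated and form a gauge-invariant set, so they occur only at fixed points. Suppose $W$ vanishes to order $k\ge0$ at $\vp=0$. Then $m=e^{K/2}|W|$ is $|\vp|^k$ times a smooth positive function, and $m'/m=k/\vp+O(1)$. Taking $\vp\to0$ in $m'D'=mD$ gives
\be
D(0)=k\,D''(0).
\ee
If $k\ge1$, then $m(0)=0$ and $V(0)\ge\frac12D(0)^2>0$. If $k=0$, then $D(0)=0$ and $m$ is smooth and even, so $V(0)=-3m(0)^2<0$. In neither case does $V$ vanish at the fixed point.

\end{document}
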